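\documentclass{amsart}

\usepackage{amsmath,amssymb,bm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Majorization Inequalities for Macdonald Polynomials off the Lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McSwiggen and Sahi proved that normalized Macdonald polynomials are log-convex and Schur-convex in the indexing partition when the variables lie on a certain $q$-lattice. We obtain inequalities that need no lattice. Interpolation Macdonald polynomials, normalized at the origin, are log-convex on an entire orthant and characterize weak majorization there. Their leading terms show that the normalized Macdonald polynomials, multiplied by an explicit monomial in $q$ and $t$, are log-convex and Schur-convex at every point of $[0,\infty)^n$. Both exponents of this monomial are optimal, and the inequalities extend to all reduced root systems. Without the monomial, we prove log-convexity on an open cone for all $q,t\in(0,1)$, and we identify the optimal cone when $t$ is small.
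\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The inequality $x_1^2+x_2^2\ge 2x_1x_2$ does not ask how far apart $x_1$ and $x_2$ are. Neither do its generalizations to monomial, Schur and Jack polynomials, which hold for all nonnegative values of the variables. Macdonald polynomials behave differently. For $q,t\in(0,1)$, let $P_\lambda(x)=P_\lambda(x;q,t)$ be the monic Macdonald polynomial in $n$ variables, and put
\[
\Omega_\lambda(x)=\frac{P_\lambda(x)}{P_\lambda(t^\delta)},\qquad \delta=(n-1,\dots,1,0).
\]
As Chen, Khare and Sahi point out \cite[Example 5.1]{CKS}, for $n=2$ one has
\begin{equation}\label{eqn:deg2}
\Omega_{(2,0)}(x)-\Omega_{(1,1)}(x)=\frac{1-qt}{t(1+t)(1-qt^2)}\,(tx_1-x_2)(x_1-tx_2),
\end{equation}
which is negative near the positive diagonal. The inequalities of McSwiggen and Sahi \cite{MS1} avoid this obstruction by confining $x$ to a countable union of rays.

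In this paper we show that the obstruction can be removed, in every degree and any number of variables, by a single monomial in $q$ and $t$. The resulting inequalities hold on the whole orthant. They are the leading terms of inequalities for interpolation polynomials in which equality is attained.

\subsection{Background}

Let $\Y_n$ denote the set of partitions $\lambda=(\lambda_1\ge\dots\ge\lambda_n\ge0)$. We say that $\lambda$ \emph{weakly majorizes} $\mu$ if $\lambda_1+\dots+\lambda_r\ge\mu_1+\dots+\mu_r$ for $1\le r\le n$, and that $\lambda$ \emph{majorizes} $\mu$ if moreover $|\lambda|=|\mu|$. A function on $\Y_n$ is \emph{Schur-convex} if it is nondecreasing for majorization. As in \cite{MS1}, we call $f:\Y_n\to[0,\infty)$ \emph{log-convex} if it has a log-convex extension to the convex hull of $\Y_n$. Equivalently,
\[
f(\lambda)\le\prod_j f(\mu^j)^{p_j}
\]
whenever $\lambda=\sum_j p_j\mu^j$ is a convex combination of partitions with all $p_j>0$; the infimum of the right-hand sides then defines an extension. In particular, log-convexity on $\Y_n$ passes to pointwise limits.

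Muirhead \cite{Muirhead} proved that monomial symmetric polynomials, normalized at $\bm1=(1,\dots,1)$, are Schur-convex in $\lambda$ at each $x\in[0,\infty)^n$. The analogue for Schur polynomials was conjectured by Cuttler, Greene and Skandera \cite{CGS} and proved by Sra \cite{Sra}, and Khare and Tao \cite{KT} found a version for weak majorization. McSwiggen and Sahi extended both statements to Jack polynomials, as a consequence of the following result \cite[Theorem 2.1]{MS1}. Write
\[
y_\mu=(q^{-\mu_1},\,q^{-\mu_2}t,\,\dots,\,q^{-\mu_n}t^{n-1}).
\]

\begin{thm}[McSwiggen--Sahi]\label{thm:MS}
If $x=ay_\mu$ with $a>0$ and $\mu\in\Y_n$, then $\lambda\mapsto\Omega_\lambda(x)$ is log-convex and Schur-convex.
\end{thm}

The same authors later treated arbitrary root systems, again at lattice points \cite{MS2}. Away from the lattice, Chen, Khare and Sahi \cite{CKS} proposed normalizing $P_\lambda$ at $\bm1$, and they proved the resulting conjecture in two variables. Agulnick \cite{Agulnick} recently used Stokman's expansion formula to show that Askey--Wilson polynomials, multiplied by a Gaussian factor, are log-convex in their degree at every positive argument, under conditions on the parameters. This rank-one theorem is the closest precedent for our results on the orthant.

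\subsection{An example}

The method is already visible in one variable. Write $(u;q)_m=\prod_{j=0}^{m-1}(1-uq^j)$, and consider the $q$-analogue
\[
\Theta_m(x)=(1+x)(1+q^{-1}x)\cdots(1+q^{1-m}x)
\]
of $(1+x)^m$.

\begin{prop}
If $\lambda$ weakly majorizes $\mu$, then for all $x\in[0,\infty)^n$,
\[
\sum_{\sigma\in S_n}\prod_{i=1}^n\Theta_{\lambda_i}(x_{\sigma(i)})\ \ge\ \sum_{\sigma\in S_n}\prod_{i=1}^n\Theta_{\mu_i}(x_{\sigma(i)}).
\]
\end{prop}

\begin{proof}
Euler's expansion of $(-x;q)_\infty$ gives
\begin{equation}\label{eqn:euler1}
\Theta_m(x)=\frac{(-q^{1-m}x;q)_\infty}{(-qx;q)_\infty}
=\frac1{(-qx;q)_\infty}\sum_{l\ge0}\frac{q^{l(l+1)/2}x^l}{(q;q)_l}\,q^{-lm}.
\end{equation}
For $x\ge0$, the right-hand side is log-convex and nondecreasing in the real variable $m$. Both properties survive products and sums. The left-hand side of the claim therefore extends to a symmetric, convex, coordinatewise nondecreasing function of $\lambda\in\R^n$. Every such function is nondecreasing for weak majorization \cite[3.A.8 and 3.C.2]{MOA}.
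\end{proof}

The passage from exponential sums to majorization is that of \cite{MS1}. The sums used there are finite and require $x$ to be a lattice point. The sum \eqref{eqn:euler1} is infinite, and we will see that its Macdonald analogue has nonnegative terms for every $x\in[0,\infty)^n$. The leading coefficient $q^{-\binom m2}$ of $\Theta_m$ is the simplest instance of the monomial mentioned above.

\subsection{Overview}

Theorem \ref{thm:interp} proves log-convexity of normalized interpolation Macdonald polynomials on an orthant. Theorem \ref{thm:orthant} is the version of Theorem \ref{thm:MS} on all of $[0,\infty)^n$, with optimal exponents. Theorem \ref{thm:char} uses these two results to characterize weak majorization and majorization. Theorem \ref{thm:roots} treats arbitrary reduced root systems. Finally, Theorem \ref{thm:cone} returns to $\Omega_\lambda$ itself and proves log-convexity on an open cone, which is best possible when $t$ is small. Remark \ref{rem:open} states what we have not been able to prove.

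\section{Main results}

Throughout, $q,t\in(0,1)$. We write $\lambda'$ for the conjugate partition and set
\[
N(\lambda)=\sum_i(i-1)\lambda_i,\qquad N(\lambda')=\sum_i\binom{\lambda_i}2,\qquad
\tau_\lambda=q^{-N(\lambda')}t^{N(\lambda)}=\prod_{(i,j)\in\lambda}q^{1-j}t^{i-1}.
\]

\subsection{Interpolation Macdonald polynomials}

Put $z_\nu=(q^{\nu_1}t^{n-1},\dots,q^{\nu_n})=t^{n-1}y_\nu^{-1}$. By the work of Knop \cite{Knop} and Sahi \cite{Sahi}, the symmetric polynomials of degree at most $|\lambda|$ that vanish at $z_\nu$ for all $\nu\in\Y_n\setminus\{\lambda\}$ with $|\nu|\le|\lambda|$ form a one-dimensional space. It is spanned by a polynomial $I_\lambda$ whose top-degree part is $P_\lambda$. We will see that $I_\lambda(0)\ne0$, and we define
\[
\Theta_\lambda(x)=\frac{I_\lambda(-x)}{I_\lambda(0)}.
\]

\begin{thm}\label{thm:interp}
For all $q,t\in(0,1)$ and $x\in[0,\infty)^n$, the function $\lambda\mapsto\Theta_\lambda(x)$ is log-convex and is nondecreasing for weak majorization.
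\end{thm}

Since $\Theta_\lambda(0)=1$ for every $\lambda$, none of the resulting inequalities can be improved by a constant factor.

We use the following facts from \cite[Chapter VI]{Macdonald}. The monomial coefficients of $P_\lambda$ are nonnegative \cite[VI, (7.13$'$)]{Macdonald}. The $P_\lambda$ are orthogonal on the unit torus for a nonnegative, nonzero weight \cite[VI, (9.5)]{Macdonald}. The evaluation symmetry \cite[VI, (6.6)]{Macdonald} and the invariance of $P_\lambda$ under $(q,t)\mapsto(q^{-1},t^{-1})$ give
\begin{equation}\label{eqn:duality}
\Omega_\lambda(z_\mu)=\Omega_\mu(z_\lambda),\qquad \Omega_\lambda(y_\mu)=\Omega_\mu(y_\lambda).
\end{equation}
Orthogonality and \eqref{eqn:duality} extend to all weakly decreasing integer vectors through $P_{\lambda+\bm1}=x_1\cdots x_nP_\lambda$.

Let $T_S$ replace $x_i$ by $q^{-1}x_i$ for each $i\in S$. Macdonald's commuting operators, with inverted parameters, take the form
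\begin{equation}\label{eqn:ops}
D_r=t^{\binom r2}\sum_{|S|=r}\ \prod_{i\in S,\,j\notin S}\frac{x_i-tx_j}{x_i-x_j}\;T_S,
\qquad D_rP_\mu=e_r(y_\mu)P_\mu,
\end{equation}
where $e_r$ is the elementary symmetric polynomial. Lastly, the Cauchy identity and a limit of the specialization \cite[VI, (6.17)]{Macdonald} give
\begin{equation}\label{eqn:euler}
E(x):=\prod_{i=1}^n(-x_i;q)_\infty=\sum_{\mu\in\Y_n}h_\mu P_\mu(x),\qquad
h_\mu=\prod_{(i,j)\in\mu}\frac{q^{j-1}}{1-q^{\mu_i-j+1}t^{\mu'_j-i}}>0.
\end{equation}

Define the two-alphabet $q$-exponential series (see \cite{BF})
\[
K(x,y)=\sum_{\mu\in\Y_n}h_\mu P_\mu(x)\,\Omega_\mu(y).
\]
Nonnegativity of the coefficients gives $|\Omega_\mu(y)|\le(t^{1-n}\max_i|y_i|)^{|\mu|}$. By comparison with \eqref{eqn:euler}, $K$ is an entire function with nonnegative Taylor coefficients.

The next lemma is the analogue of \eqref{eqn:euler1}. It is closely related to Okounkov's binomial formula \cite{Ok1} and to identities of Garsia, Haiman and Tesler \cite{GHT}, and we claim no novelty for it. We include a direct proof.

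\begin{lem}\label{lem:kernel}
For $\lambda\in\Y_n$ we have $I_\lambda(0)\neq0$ and
\begin{equation}\label{eqn:kernel}
\Theta_\lambda(x)=\frac{K(qx,y_\lambda)}{E(qx)}.
\end{equation}
The top-degree part of $\Theta_\lambda$ is $\tau_\lambda\Omega_\lambda$.
\end{lem}

\begin{proof}
Express $\Omega_\lambda$ as a polynomial in $e_1,\dots,e_n$, and let $\mathcal D_\lambda$ be the same polynomial in $D_1,\dots,D_n$. By \eqref{eqn:ops} and \eqref{eqn:duality}, $\mathcal D_\lambda P_\mu=\Omega_\mu(y_\lambda)P_\mu$. Hence $\mathcal D_\lambda E=K(\,\cdot\,,y_\lambda)$. Set $R_\lambda=E^{-1}\mathcal D_\lambda(E)$, so that $R_\lambda(0)=1$. The operator
\begin{equation}\label{eqn:conj}
\widetilde D_r=E^{-1}\circ D_r\circ E=t^{\binom r2}\sum_{|S|=r}\ \prod_{i\in S,\,j\notin S}\frac{x_i-tx_j}{x_i-x_j}\ \prod_{i\in S}(1+q^{-1}x_i)\;T_S
\end{equation}
preserves symmetric polynomials, because multiplying its output by the Vandermonde determinant gives an antisymmetric polynomial. It raises degrees by at most $r$. Thus $R_\lambda$ is a symmetric polynomial of degree at most $|\lambda|$.

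We next find its zeros. Let $\nu\in\Z^n$ be weakly decreasing and let $c\ne0$. At $x=cz_\nu$, the coefficient of $T_S$ in \eqref{eqn:ops} does not depend on $c$. It vanishes if there is an $i$ with $i\in S$, $i+1\notin S$ and $\nu_i=\nu_{i+1}$. By iteration, for every entire symmetric function $F$,
\begin{equation}\label{eqn:stencil}
(\mathcal D_\lambda F)(cz_\nu)=\sum_\sigma d_\sigma F(cz_\sigma).
\end{equation}
Here $\sigma$ runs over finitely many weakly decreasing integer vectors with $|\sigma|=|\nu|-|\lambda|$, and $d_\sigma$ depends on neither $c$ nor $F$.

Take $c=1$ and $F=\Omega_\mu$. By \eqref{eqn:duality}, the identity
\[
\Omega_\lambda(t^{n-1}z^{-1})\,\Omega_\nu(z)=\sum_\sigma d_\sigma\Omega_\sigma(z)
\]
holds at every $z=z_\mu$. These points are Zariski dense, so it holds identically. Integrating over the torus against the orthogonality weight shows that $d_0=0$ unless $\nu=\lambda$.

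Now take $c=-q$ and $F=E$, and suppose that $\nu\in\Y_n\setminus\{\lambda\}$ and $|\nu|\le|\lambda|$. Every $\sigma\ne0$ in \eqref{eqn:stencil} has $\sigma_n<0$, so $E(-qz_\sigma)$ contains the factor $(q^{\sigma_n+1};q)_\infty=0$. Since $d_0=0$ and $E(-qz_\nu)\neq0$, we obtain $R_\lambda(-qz_\nu)=0$. Therefore $R_\lambda(qx)$ is a multiple of $I_\lambda(-x)$. Evaluating at $0$ gives $I_\lambda(0)\ne0$ and \eqref{eqn:kernel}.

It follows that the top-degree part of $R_\lambda$ is $c_\lambda\Omega_\lambda$ for some constant $c_\lambda$, with $c_0=1$. The Pieri rule reads $e_1\Omega_\lambda=\sum_ip_i\Omega_{\lambda+\varepsilon_i}$, where $\varepsilon_i$ is the $i$th coordinate vector, the sum is over those $i$ with $\lambda+\varepsilon_i\in\Y_n$, and $p_i>0$. Consequently $\widetilde D_1R_\lambda=\sum_ip_iR_{\lambda+\varepsilon_i}$. The degree-raising part of $\widetilde D_1$ is the commutator $(1-q)^{-1}[D_1,e_1]$, which sends $\Omega_\lambda$ to
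\[
\sum_ip_i\,q^{-\lambda_i-1}t^{i-1}\,\Omega_{\lambda+\varepsilon_i}.
\]
Hence $c_{\lambda+\varepsilon_i}=q^{-\lambda_i-1}t^{i-1}c_\lambda$, and so $c_\lambda=q^{-|\lambda|}\tau_\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:interp}]
For $s\in\R^n$, put
\[
f(s)=\frac{K(qx,\,t^{n-1}q^{-s})}{E(qx)}=\sum_{\eta\in\Z_{\ge0}^n}c_\eta(x)\,q^{-\langle s,\eta\rangle}.
\]
The series converges for every $s$. Its coefficients $c_\eta(x)$ are nonnegative and symmetric in $\eta$. Thus $f$ is symmetric, log-convex and coordinatewise nondecreasing, and hence nondecreasing for weak majorization.

With $\theta=\log t/\log q$, Lemma \ref{lem:kernel} says that $\Theta_\lambda(x)=f(\lambda+\theta\delta)$. This proves log-convexity. If $\lambda$ weakly majorizes $\mu$, then the decreasing vector $\lambda+\theta\delta$ weakly majorizes $\mu+\theta\delta$, which proves the second claim.
\end{proof}

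\subsection{Macdonald polynomials on the orthant}

\begin{thm}\label{thm:orthant}
For all $n\ge1$, $q,t\in(0,1)$ and $x\in[0,\infty)^n$, the function
\[
\lambda\longmapsto q^{-N(\lambda')}\,t^{N(\lambda)}\,\Omega_\lambda(x)
\]
is log-convex and Schur-convex. More precisely, for $a,b\in\R$, the function $\lambda\mapsto q^{-aN(\lambda')}t^{bN(\lambda)}\Omega_\lambda(x)$ has both properties for all such $n,q,t,x$ if and only if $a\ge1$ and $b\ge1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:kernel},
\[
\tau_\lambda\Omega_\lambda(x)=\lim_{u\to\infty}u^{-|\lambda|}\Theta_\lambda(ux).
\]
Theorem \ref{thm:interp} shows that the functions on the right are log-convex and Schur-convex, which settles the case $a=b=1$. The functions $N(\lambda')$ and $-N(\lambda)$ are convex and Schur-convex on $\Y_n$, so the claim follows for all $a,b\ge1$.

Conversely, suppose that both properties hold for all $n,q,t,x$. For $n=2$ and $x=\bm1$, Schur-convexity gives
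\[
q^{-a}\Omega_{(2,0)}(\bm1)\ge t^b\,\Omega_{(1,1)}(\bm1)=t^{b-1}.
\]
The left-hand side stays bounded as $t\to0$, so $b\ge1$.

To bound $a$, let $n=2r+1$ and apply log-convexity at $x=\bm1$ to the partitions $(2^r,j,0^r)$ with $j=0,1,2$. Their conjugates are $(r,r)$, $(r+1,r)$ and $(r+1,r+1)$. The exponent $b$ plays no role, since $N(\lambda)$ is linear. As $t\to0$, the quantity $t^{N(\lambda)}\Omega_\lambda(\bm1)$ tends to $P_\lambda(\bm1;q,0)$. Writing $A_{k,l}=P_{(k,l)'}(\bm1;q,0)$, we obtain
\begin{equation}\label{eqn:three}
q^{-a}A_{r,r}\,A_{r+1,r+1}\ge A_{r+1,r}^2.
\end{equation}
By the dual Cauchy identity \cite[VI, (5.4)]{Macdonald}, the Schur coefficients of $P_{(k,l)'}(x;q,0)$ are the Kostka--Foulkes polynomials $K_{(k+j,l-j),(k,l)}(q)=q^j$. Therefore
\[
A_{k,l}=\sum_{j=0}^lq^js_{(k+j,l-j)'}(\bm1)
=\sum_{j=0}^lq^j\,\frac{k-l+2j+1}{n+1}\binom{n+1}{k+j+1}\binom{n+1}{l-j}.
\]
Divide by $\binom{n+1}{r+1}^2/(n+1)$ and let $r\to\infty$. By dominated convergence, the quotients for $A_{r,r}$ and $A_{r+1,r+1}$ tend to $(1+q)/(1-q)^2$, and the quotient for $A_{r+1,r}$ tends to $2/(1-q)^2$. Thus \eqref{eqn:three} forces $q^a\le(1+q)^2/4$ for every $q\in(0,1)$. Taking logarithms, dividing by $\log q$ and letting $q\to1$ gives $a\ge1$.
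\end{proof}

\begin{thm}\label{thm:char}
Fix any $q,t\in(0,1)$, and let $\lambda,\mu\in\Y_n$.
\begin{enumerate}
\item $\lambda$ weakly majorizes $\mu$ if and only if $\Theta_\lambda(x)\ge\Theta_\mu(x)$ for all $x\in[0,\infty)^n$.
\item $\lambda$ majorizes $\mu$ if and only if $\tau_\lambda\Omega_\lambda(x)\ge\tau_\mu\Omega_\mu(x)$ for all $x\in[0,\infty)^n$.
\end{enumerate}
\end{thm}

\begin{proof}
The forward implications are contained in Theorems \ref{thm:interp} and \ref{thm:orthant}. For the converses we use the standard comparison of degrees, as in \cite{CGS,MS1}.

Let $\deg_r$ denote the total degree in $x_1,\dots,x_r$. By \eqref{eqn:conj}, the operator $\widetilde D_l$ raises $\deg_r$ by at most $\min(r,l)$. The polynomial $\Omega_\lambda$ is a linear combination of products $\prod_je_{\kappa'_j}$ with $\kappa$ majorized by $\lambda$, and $\sum_j\min(r,\kappa'_j)=\kappa_1+\dots+\kappa_r$. Since the monomial $x^\lambda$ occurs in both $\Theta_\lambda$ and $\Omega_\lambda$, it follows that
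\[
\deg_r\Theta_\lambda=\deg_r\Omega_\lambda=\lambda_1+\dots+\lambda_r.
\]
Both polynomials are positive on $(0,\infty)^n$. Evaluate either inequality at $(ux_1,\dots,ux_r,x_{r+1},\dots,x_n)$, with $x$ positive and generic, and let $u\to\infty$. This shows that $\lambda$ weakly majorizes $\mu$. In case (2), homogeneity also forces $|\lambda|=|\mu|$.
\end{proof}

\begin{remark}
Put $t=q^\theta$ and let $q\to1$. Then $\tau_\lambda\to1$, so Theorem \ref{thm:orthant} becomes the statement for Jack polynomials \cite[Corollary 2.4]{MS1} at the same point $x$. By Okounkov's combinatorial formula \cite{Ok2}, $\Theta_\lambda(x)$ tends to the normalized Jack polynomial evaluated at $\bm1+x$. Theorem \ref{thm:char}(1) is thus a Macdonald analogue of the weak majorization theorem for Jack polynomials, which was conjectured in \cite{CS} and proved in \cite[Theorem 2.7]{MS1}.
\end{remark}

\subsection{Arbitrary root systems}

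We work in the self-dual setting, as in \cite{Cherednik,MS2}. Let $R$ be a reduced irreducible root system spanning a Euclidean space $V$, scaled so that the shortest roots satisfy $(\alpha,\alpha)=2$. Write $W$ for the Weyl group, $P$ for the weight lattice and $P_+$ for the dominant weights. For $W$-invariant multiplicities $k_\alpha>0$, set
\[
q_\alpha=q^{(\alpha,\alpha)/2},\qquad t_\alpha=q_\alpha^{k_\alpha},\qquad
\rho=\frac12\sum_{\alpha>0}k_\alpha\alpha,\qquad \gamma_\lambda=q^{(\lambda,\lambda+2\rho)/2}.
\]
We regard $e^\eta$ as the function $v\mapsto q^{(\eta,v)}$ on $V\otimes\C$, and we put
\[
\Delta=\prod_{\alpha\in R}\frac{(e^\alpha;q_\alpha)_\infty}{(t_\alpha e^\alpha;q_\alpha)_\infty},\qquad
\vartheta=\sum_{\eta\in P}q^{(\eta,\eta)/2}e^\eta.
\]
Let $\langle\,\cdot\,\rangle$ denote the mean over the compact torus on which all $|e^\eta|=1$.

The monic Macdonald polynomials $P_\lambda$, $\lambda\in P_+$, are orthogonal for the weight $\Delta$. Their coefficients are nonnegative by the Ram--Yip formula \cite{RY}; see also \cite[Section 2.2]{MS2}. Set $\Omega_\lambda=P_\lambda/P_\lambda(\rho)$. We need Cherednik's identity \cite[Theorem 1.2]{Cherednik}, whose root system is the dual of our $R$:
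\begin{equation}\label{eqn:cherednik}
\langle P_\lambda P_\mu\vartheta\Delta\rangle=\gamma_\lambda\gamma_\mu\,P_\mu(\lambda+\rho)\,P_\lambda(\rho)\,\langle\vartheta\Delta\rangle.
\end{equation}
The product formula \cite[Theorem 1.1]{Cherednik} shows that $\langle\vartheta\Delta\rangle>0$.

\begin{thm}\label{thm:roots}
For every $v\in V$, the function $\lambda\mapsto\gamma_\lambda^{-1}\Omega_\lambda(v)$ on $P_+$ extends to a log-convex function on $V$. For $\lambda,\mu\in P_+$, the inequality
\[
\gamma_\lambda^{-1}\Omega_\lambda(v)\ge\gamma_\mu^{-1}\Omega_\mu(v)
\]
holds for all $v\in V$ if and only if $\mu$ lies in the convex hull of $W\lambda$.
\end{thm}

\begin{proof}
Consider Cherednik's series
\[
\mathcal K(v,s)=\sum_{\mu\in P_+}\frac{\gamma_\mu}{\langle|P_\mu|^2\Delta\rangle}\,P_\mu(-v)\,P_\mu(s).
\]
We first check convergence. On the torus $\Delta=|\Delta_-|^2$, where $\Delta_-$ is the product over negative roots. The coefficient of $e^\mu$ in $P_\mu\Delta_-$ is $1$, so $\langle|P_\mu|^2\Delta\rangle\ge1$. Since $P_\mu$ is convex and $W$-invariant on $V$, we have $P_\mu(0)\le P_\mu(\rho)$. The evaluation formula, recalled in \cite[Section 1]{Cherednik}, states that
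\[
P_\mu(\rho)=q^{-(\mu,\rho)}\prod_{\alpha>0}\frac{(t_\alpha q^{(\rho,\alpha)};q_\alpha)_{(\mu,\alpha^\vee)}}{(q^{(\rho,\alpha)};q_\alpha)_{(\mu,\alpha^\vee)}},
\]
and the product here is bounded in $\mu$. Finally, $|P_\mu(v)|\le q^{-\|\mu\|\,\|v\|}P_\mu(0)$ for complex $v$. As $\gamma_\mu\le q^{\|\mu\|^2/2}$, the series converges locally uniformly to an entire function.

On the torus, expand $\vartheta P_\lambda$ in the orthogonal basis $\overline{P_\mu(v)}=P_\mu(-v)$. The coefficients are given by \eqref{eqn:cherednik}. After analytic continuation, the expansion reads
\[
\gamma_\lambda^{-1}\Omega_\lambda(v)=\frac{\langle\vartheta\Delta\rangle}{\vartheta(v)}\,\mathcal K(v,\lambda+\rho),\qquad v\in V.
\]
Here $\vartheta(v)>0$, and $s\mapsto\mathcal K(v,s)$ is a $W$-invariant sum of exponentials with nonnegative coefficients. This proves log-convexity.

For dominant vectors $\lambda$ and $\mu$, the condition $\mu\in\operatorname{conv}(W\lambda)$ means that $\lambda-\mu$ is a nonnegative real combination of simple roots. It therefore implies $\mu+\rho\in\operatorname{conv}(W(\lambda+\rho))$, and the inequality follows from convexity and $W$-invariance.

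Conversely, let $\omega$ be a fundamental coweight. As $u\to\infty$, the value $P_\lambda(-u\omega)$ is asymptotic to a positive multiple of $q^{-u(\lambda,\omega)}$. The inequality thus forces $(\lambda-\mu,\omega)\ge0$ for every such $\omega$.
\end{proof}

\subsection{Log-convexity in the principal normalization}

We return to type $A$ and to the function $\Omega_\lambda$ of Theorem \ref{thm:MS}, with no extra factor. All the points $ay_\mu$ lie in the cone $x_{i+1}\le tx_i$.

\begin{thm}\label{thm:cone}
Let $n\ge2$ and $x_1>\dots>x_n>0$.
\begin{enumerate}
\item If $\lambda\mapsto\Omega_\lambda(x)$ is log-convex, then $x_{i+1}\le tx_i$ for all $i$.
\item There is a constant $c=c(n,q,t)>0$ such that $\lambda\mapsto\Omega_\lambda(x)$ is log-convex whenever $x_{i+1}\le cx_i$ for all $i$.
\item There is a constant $t_0=t_0(n,q)>0$ such that, for $t\le t_0$, the function $\lambda\mapsto\Omega_\lambda(x)$ is log-convex if and only if $x_{i+1}\le tx_i$ for all $i$.
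\end{enumerate}
\end{thm}

This proof does not use a positive exponential sum. We split $\log\Omega_\lambda(x)$ into terms indexed by the positive roots and construct supporting hyperplanes directly. Put
\[
m_r=\lambda_r-\lambda_{r+1},\qquad w_r=x_{r+1}/x_r,\qquad H(m;w)=x^{-\lambda}P_\lambda(x).
\]
Below, $J$ and $J'$ denote nonempty intervals in $\{1,\dots,n-1\}$, and $m_J=\sum_{r\in J}m_r$. Up to a linear function of $\lambda$, the quantity $\log\Omega_\lambda(x)$ equals
\[
g(m)=\log H(m;w)-\log H(m;t\bm1).
\]
The product formula for $P_\lambda(t^\delta)$ \cite[VI, (6.11)]{Macdonald} says that
\begin{equation}\label{eqn:principal}
\log H(m;t\bm1)=\sum_J\big(\phi_J(0)-\phi_J(m_J)\big),
\end{equation}
where
\[
\phi_J(s)=\log\frac{(q^st^{|J|+1};q)_\infty}{(q^st^{|J|};q)_\infty}=\sum_{l\ge1}\frac{t^{l|J|}(1-t^l)}{l(1-q^l)}\,q^{ls}.
\]

For fixed $r$, let $H'$ and $H''$ be the functions $H$ attached to $(\lambda_1,\dots,\lambda_r)$ in the variables $x_1,\dots,x_r$, and to $(\lambda_{r+1},\dots,\lambda_n)$ in the remaining variables. Put $\pi_{ij}=(tx_j/x_i;q)_\infty/(x_j/x_i;q)_\infty$, and expand
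\[
\log H(m;w)=\sum_{\beta\ne0}G_\beta(m)\,w^\beta,\qquad \log\prod_{i<j}\pi_{ij}=\sum_{\beta\ne0}G_\beta^\infty\,w^\beta.
\]
Part (a) of the next lemma is known (compare \cite{VP}), but we need the details of its proof for part (c).

\begin{lem}\label{lem:cluster}
\leavevmode
\begin{enumerate}
\item[(a)] We have $H|_{w_r=0}=H'H''$. As $m_r\to\infty$, $H$ tends to $H'H''\prod_{i\le r<j}\pi_{ij}$, both coefficientwise and at each $w\in(0,1)^{n-1}$.
\item[(b)] $G_\beta=0$ unless $\supp\beta$ is an interval $J$. In that case $G_\beta$ depends only on $(m_r)_{r\in J}$, and it equals the corresponding coefficient in $|J|+1$ variables.
\item[(c)] There is a constant $C=C(n,q,t)$, which can be taken independent of $t\in(0,\frac12]$, such that whenever $\supp\beta=J$,
\[
|G_\beta(m)|\le C^{|\beta|},\qquad |G_\beta(m)-G_\beta^\infty|\le C^{|\beta|}q^{m_J}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
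Let $f(u)=(tu;q)_\infty/(qu;q)_\infty$. The branching rule \cite[VI, (7.13$'$) and \S6, Example 2]{Macdonald} writes $P_\lambda$ as a sum over Gelfand--Tsetlin patterns $(\lambda_i^{(l)})_{1\le i\le l\le n}$ with top row $\lambda$. Consecutive rows $\kappa=\lambda^{(l+1)}$ and $\nu=\lambda^{(l)}$ contribute the weight
\begin{equation}\label{eqn:psi}
\prod_{1\le i\le j\le l}\frac{f(q^{\nu_i-\nu_j}t^{j-i})\,f(q^{\kappa_i-\kappa_{j+1}}t^{j-i})}{f(q^{\kappa_i-\nu_j}t^{j-i})\,f(q^{\nu_i-\kappa_{j+1}}t^{j-i})}.
\end{equation}
Put $d_i^{(l)}=\lambda_i-\lambda_i^{(l)}$ and $\beta_l(d)=\sum_id_i^{(l)}$. Then $H=\sum_d\psi_d(m)\,w^{\beta(d)}$, where $\psi_d$ is the product of the weights \eqref{eqn:psi}. The sum runs over integer arrays satisfying
\begin{equation}\label{eqn:constraints}
d_i^{(n)}=0,\qquad d_i^{(l)}\ge d_i^{(l+1)},\qquad d_i^{(l)}-d_{i+1}^{(l+1)}\le m_i.
\end{equation}
All arguments of $f$ lie in $[0,1]$. Both $f$ and $1/f$ are bounded on the closed unit disc, uniformly for $t\le\frac12$. Hence $\psi_d(m)$ is bounded independently of $d$ and $m$. At most $(1+|\beta|)^{n^2}$ arrays have $\beta(d)=\beta$. The coefficients of $H$, and therefore those of $\log H$, are thus bounded by $C^{|\beta|}$ for a suitable $C$.

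If $\beta_r(d)=0$, then $\kappa_i=\nu_i$ whenever $i\le r\le l$, and the corresponding factors of \eqref{eqn:psi} equal $1$. The pattern splits into two independent patterns, which gives $H|_{w_r=0}=H'H''$. Taking logarithms and applying this to each $r\notin\supp\beta$ proves (b).

Now let $m_r\to\infty$. The last constraint in \eqref{eqn:constraints} disappears for $i=r$. Each $f$ that involves both a subscript at most $r$ and a subscript greater than $r$ tends to $1$. The entries with subscripts greater than $r$ then contribute $H''$. For $l\ge r$, the factors of \eqref{eqn:psi} that involve only subscripts at most $r$ form the coefficient of $u^{|\bar\kappa|-|\bar\nu|}P_{\bar\nu}(x_1,\dots,x_r)$ in
\[
P_{\bar\kappa}(x_1,\dots,x_r)\prod_{i\le r}\frac{(tu/x_i;q)_\infty}{(u/x_i;q)_\infty},
\]
where the bar denotes the first $r$ entries. This is the Pieri rule \cite[VI, (6.24)(i)]{Macdonald} in the variables $x_1^{-1},\dots,x_r^{-1}$. Applying it with $u=x_{r+1},\dots,x_n$ gives the limit in (a). The bounds above justify passing to the limit term by term.

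It remains to prove the last estimate. Fix $\beta$ and $m$, and let $S=\{r\in J:m_r\ge|\beta|\}$. Only arrays with $|\beta(d)|\le|\beta|$ enter $G_\beta$, and for these the last constraint in \eqref{eqn:constraints} is automatic when $i\in S$. For $r\in S$, replace $q^{m_r}$ by $q^{|\beta|}u_r$, with $u_r\in\C$ and $|u_r|\le1$. All arguments of $f$ remain in the closed unit disc. So $G_\beta$ becomes a holomorphic function of $(u_r)_{r\in S}$, still bounded by $C^{|\beta|}$. By (a) and the identity theorem, it equals $G_\beta^\infty$ on each hyperplane $u_r=0$. The Schwarz lemma in each variable gives
\[
|G_\beta(m)-G_\beta^\infty|\le2C^{|\beta|}\prod_{r\in S}q^{m_r-|\beta|}\le2(Cq^{-n})^{|\beta|}q^{m_J}.
\]
Enlarging $C$ completes the proof.
\end{proof}

\begin{lem}\label{lem:extension}
There is a constant $\eta=\eta(n,q)>0$ with the following property. Suppose that numbers $W_J\ge0$ and functions $\epsilon_J$ on $\Z_{\ge0}^{n-1}$ satisfy:
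\begin{enumerate}
\item[(i)] $\epsilon_J$ depends only on $(m_r)_{r\in J}$, and $|\epsilon_J(m)|\le\eta W_Jq^{m_J}$;
\item[(ii)] each $J$ contains an index $r$ such that $W_J\le nW_{J'}$ whenever $r\in J'\subseteq J$.
\end{enumerate}
Then $F(m)=\sum_J\big(W_Jq^{m_J}+\epsilon_J(m)\big)$ extends to a convex function on $[0,\infty)^{n-1}$.
\end{lem}

\begin{proof}
Let $c_q>0$ be the infimum of $(q^d-1-d\log q)/(q^d+1)$ over nonzero integers $d$. Fix a lattice point $p$. Let $\ell_p$ be the affine function with $\ell_p(p)=F(p)$ whose gradient is that of $\sum_JW_Jq^{m_J}$ at $p$. For a lattice point $m$,
\[
F(m)-\ell_p(m)\ge c_qB-\sum_J|\epsilon_J(m)-\epsilon_J(p)|,
\qquad B=\sum_{J:\,m_J\ne p_J}W_J(q^{m_J}+q^{p_J}).
\]
If $m$ and $p$ agree on $J$, then the term indexed by $J$ in the error sum vanishes. Otherwise choose $r$ as in (ii). The sums over intervals $J'$ with $r\in J'\subseteq J$ determine all coordinates in $J$, so one such interval has $m_{J'}\ne p_{J'}$. Therefore
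\[
|\epsilon_J(m)-\epsilon_J(p)|\le\eta nW_{J'}(q^{m_{J'}}+q^{p_{J'}})\le\eta nB.
\]
There are fewer than $n^2$ intervals, so $\eta=c_q/n^3$ gives $F\ge\ell_p$ at all lattice points. The function $\sup_p\ell_p$ is the required extension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cone}]
For (1), apply convexity of $g$ to the three points with $m_r=0,1,2$ and all other coordinates fixed. Let $m_{r-1}$ and then $m_{r+1}$, where these exist, tend to infinity. Lemma \ref{lem:cluster}(a) yields the two-variable inequality $\Omega_{(2,0)}\ge\Omega_{(1,0)}^2$ at $(x_r,x_{r+1})$. By the Pieri rule, $\Omega_{(1,0)}^2$ is a convex combination of $\Omega_{(2,0)}$ and $\Omega_{(1,1)}$ with positive weights. Hence $\Omega_{(2,0)}\ge\Omega_{(1,1)}$ at this point, and \eqref{eqn:deg2} gives $x_{r+1}\le tx_r$.

For (2), write $\overline G_\beta=G_\beta-G_\beta^\infty$. If all $w_r\le c$ and $c$ is small, then Lemma \ref{lem:cluster} and \eqref{eqn:principal} give
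\[
g(m)=\mathrm{const}+\sum_J\big(\phi_J(m_J)+\epsilon_J(m)\big),\qquad
\epsilon_J(m)=\sum_{\supp\beta=J}\overline G_\beta(m)\,w^\beta=O(c\,q^{m_J}),
\]
with an implied constant depending only on $n,q,t$. Put $W_J=t^{|J|}(1-t)$. The series for $\phi_J$ shows that $\phi_J(s)-W_Jq^s$ is convex on $[0,\infty)$. For small $c$, Lemma \ref{lem:extension} applies to the remaining terms, so $g$ has a convex extension.

For (3), let $t$ be small enough that the series for $\log H$ converges absolutely at $w=t\bm1$. Apply \eqref{eqn:principal} in $|J|+1$ variables and use Lemma \ref{lem:cluster}(b). Induction on $|J|$ gives
\[
\sum_{\supp\beta=J}G_\beta(m)\,t^{|\beta|}=\phi_J(0)-\phi_J(m_J).
\]
Subtracting the limit of this identity as $m_J\to\infty$, we find that $\sum_{\supp\beta=J}\overline G_\beta(m)\,t^{|\beta|}=-\phi_J(m_J)$.

Now write $w_r=tb_r$ with $0<b_r\le1$, and put $b^J=\prod_{r\in J}b_r$. Then
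\[
g(m)=\mathrm{const}+\sum_J\big((1-b^J)\,\phi_J(m_J)+\epsilon_J(m)\big),\qquad
\epsilon_J(m)=\sum_{\supp\beta=J}\overline G_\beta(m)\,t^{|\beta|}(b^\beta-b^J).
\]
Only terms with $|\beta|>|J|$ contribute to $\epsilon_J$, and $|b^\beta-b^J|\le1-b^\beta\le|\beta|(1-b^J)$. With $W_J=(1-b^J)\,t^{|J|}(1-t)$, Lemma \ref{lem:cluster}(c) therefore gives
\[
|\epsilon_J(m)|\le C_1t\,W_Jq^{m_J}
\]
for small $t$, where $C_1$ depends only on $n$ and $q$. If $r\in J$ minimizes $b_r$, then $1-b^J\le n(1-b_r)\le n(1-b^{J'})$ whenever $r\in J'\subseteq J$. Thus $W_J\le nW_{J'}$ for these intervals. Lemma \ref{lem:extension} applies once $C_1t\le\eta$, and $g$ has a convex extension as before. Together with (1), this proves (3).
\end{proof}

\begin{remark}\label{rem:open}
Two natural statements are not proved here. First, we expect Theorem \ref{thm:cone}(3) to hold for every $t\in(0,1)$, but our estimates require $t$ to be small. Second, we do not settle the conjecture of \cite{CKS} for the normalization at $\bm1$. When $\lambda$ majorizes $\mu$, that conjecture would place the infimum of $\Omega_\lambda/\Omega_\mu$ over $(0,\infty)^n$ at $x=\bm1$. Theorem \ref{thm:orthant} bounds this infimum below by the explicit monomial $\tau_\mu/\tau_\lambda$.
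\end{remark}

\begin{thebibliography}{99}

\bibitem{Agulnick} A. Agulnick, \emph{The Askey--Wilson function is the Laplace transform of a positive measure}, arXiv:2611.03907.

\bibitem{BF} T. H. Baker and P. J. Forrester, \emph{Multivariable Al-Salam \& Carlitz polynomials associated with the type $A$ $q$-Dunkl kernel}, Math. Nachr. \textbf{212} (2000), 5--35.

\bibitem{CKS} H. Chen, A. Khare and S. Sahi, \emph{Majorization via positivity of Jack and Macdonald polynomial differences}, arXiv:2509.19649.

\bibitem{CS} H. Chen and S. Sahi, \emph{Interpolation polynomials, binomial coefficients, and symmetric function inequalities}, arXiv:2403.02490.

\bibitem{Cherednik} I. Cherednik, \emph{Difference Macdonald--Mehta conjecture}, Internat. Math. Res. Notices (1997), no.~10, 449--467.

\bibitem{CGS} A. Cuttler, C. Greene and M. Skandera, \emph{Inequalities for symmetric means}, European J. Combin. \textbf{32} (2011), 745--761.

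\bibitem{GHT} A. M. Garsia, M. Haiman and G. Tesler, \emph{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999), Art.~B42m.

\bibitem{KT} A. Khare and T. Tao, \emph{On the sign patterns of entrywise positivity preservers in fixed dimension}, Amer. J. Math. \textbf{143} (2021), 1863--1929.

\bibitem{Knop} F. Knop, \emph{Symmetric and non-symmetric quantum Capelli polynomials}, Comment. Math. Helv. \textbf{72} (1997), 84--100.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{MOA} A. W. Marshall, I. Olkin and B. C. Arnold, \emph{Inequalities: theory of majorization and its applications}, 2nd ed., Springer, 2011.

\bibitem{MS1} C. McSwiggen and S. Sahi, \emph{Majorization inequalities from logarithmic convexity}, arXiv:2605.12680.

\bibitem{MS2} C. McSwiggen and S. Sahi, \emph{The Opdam--Cherednik kernel is the Laplace transform of a positive measure}, arXiv:2606.15185.

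\bibitem{Muirhead} R. F. Muirhead, \emph{Some methods applicable to identities and inequalities of symmetric algebraic functions of $n$ letters}, Proc. Edinburgh Math. Soc. \textbf{21} (1902--03).

\bibitem{Ok1} A. Okounkov, \emph{Binomial formula for Macdonald polynomials and applications}, Math. Res. Lett. \textbf{4} (1997), 533--553.

\bibitem{Ok2} A. Okounkov, \emph{(Shifted) Macdonald polynomials: $q$-integral representation and combinatorial formula}, Compositio Math. \textbf{112} (1998), 147--182.

\bibitem{RY} A. Ram and M. Yip, \emph{A combinatorial formula for Macdonald polynomials}, Adv. Math. \textbf{226} (2011), 309--331.

\bibitem{Sahi} S. Sahi, \emph{Interpolation, integrality, and a generalization of Macdonald's polynomials}, Internat. Math. Res. Notices (1996), no.~10, 457--471.

\bibitem{Sra} S. Sra, \emph{On inequalities for normalized Schur functions}, European J. Combin. \textbf{51} (2016), 492--494.

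\bibitem{VP} R. Van Peski, \emph{Limits and fluctuations of $p$-adic random matrix products}, Selecta Math. (N.S.) \textbf{27} (2021), Paper No.~98.

\end{thebibliography}

\end{document}
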